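# A short proof of the Bönicke–Proietti complementarity theorem for étale groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bönicke and Proietti proved that, in the Kasparov category of an étale groupoid, the localizing subcategory generated by proper algebras is complementary to the weakly contractible objects and is generated by compactly induced algebras. We give a short proof in the same generality. It uses no $E$-theory, nuclearity, induction–restriction adjunction or relative homological algebra. The main step is an explicit homotopy that rescales the coordinate of a mapping cone.

## 1. The theorem

Let $G$ be a second countable, locally compact, Hausdorff étale groupoid with unit space $X$. All $G$-spaces are second countable, locally compact and Hausdorff, and all $C^*$-algebras are separable.

A groupoid is *proper* if its map $(r,s)$ is proper. A $G$-space $Y$ is proper if $G\ltimes Y$ is. A $G$-algebra is proper if it is a $G\ltimes Y$-algebra for some proper $Y$. A *localizing* subcategory is a full triangulated subcategory closed under isomorphisms and countable direct sums. We consider two such subcategories of $KK^G$:

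- $\mathcal P$ is generated by the proper algebras.
- $\mathcal N$ consists of all $N$ with $\operatorname{Res}_HN\cong0$ in $KK^H$ for every proper open subgroupoid $H\subseteq G$.

A *compact action* is an open subgroupoid isomorphic to $\Gamma\ltimes U$, with $\Gamma$ a finite group and $U\subseteq X$ open. It is proper. Call a countable family $\mathcal F$ of proper open subgroupoids *sufficient* if every finite subgroup of an isotropy group of $G$ is conjugate to a subgroup of a member of $\mathcal F$. Up to conjugation, this is Miller's condition (P) [Mi].

**Theorem.** *Sufficient families of compact actions exist. For every sufficient family $\mathcal F$ the following hold.*

1. *$\mathcal P$ is generated by the algebras $\operatorname{Ind}_H^GB$ with $H\in\mathcal F$ and $B\in KK^H$.*
2. *$N\in\mathcal N$ if and only if $\operatorname{Res}_HN\cong0$ for all $H\in\mathcal F$.*
3. *The pair $(\mathcal P,\mathcal N)$ is complementary. That is, $KK^G(\mathcal P,\mathcal N)=0$, and every $A$ fits into an exact triangle $P\to A\to N\to\Sigma P$ with $P\in\mathcal P$ and $N\in\mathcal N$.*
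4. *The ideal $\mathcal I$ of morphisms killed by $\operatorname{Res}_H$ for all $H\in\mathcal F$ has enough projectives. These are the retracts of countable direct sums of the algebras in (1).*

Here $P$ is *projective* if $\mathcal I(P,-)=0$. The family used by Bönicke and Proietti is sufficient (Lemma 2). So the theorem contains their main result [BP, Theorem B] together with its detailed forms [BP, Theorems 3.4 and 3.10, Lemma 3.16].

### Previous work

Meyer and Nest [MN] introduced this approach to the Baum–Connes conjecture for groups and transformation groupoids. Emerson and Meyer [EM] obtained complementarity for groupoids whose universal proper space $\underline EG$ has a suitable Kasparov dual. Proietti and Yamashita [PY] treated torsion-free isotropy, using $E$-theory.

The general theorem is due to Bönicke and Proietti, and theirs is the only proof I know of. Miller [Mi] builds on it to allow other families $\mathcal F$. One ingredient, the adjunction for proper open subgroupoids, has other proofs: Bönicke's compression isomorphism [Bö, Theorem 6.2] and Mao's bicategorical argument [Ma, §4].

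### What is new

The contribution is the proof. Each of the three main steps of [BP] is replaced by a direct argument.

| Step | In [BP] | Here |
|---|---|---|
| Proper algebras are built from induced ones | Equivariant $E$-theory, Tu's half-exactness theorem [Tu1], a Milnor sequence, and a tensor and retract argument over $\underline EG$ | One homotopy (Lemmas 4 and 5) |
| Orthogonality | The induction–restriction adjunction | The diagonal of an étale space is clopen (Lemma 6) |
| Existence of the triangles | Meyer's theorem on homological ideals [Me] | One telescope (§5, Step 3) |

The first row is the main simplification. For an invariant open set $U\subseteq X$, the quotient map $C_0(X)\to C_0(X\setminus U)$ usually has no $C_0(X)$-linear section, so it need not give an exact triangle in $KK^G$. This is why [BP] pass to $E$-theory. We never form quotients. Mapping cones of inclusions of ideals satisfy excision for open covers, already up to homotopy and for arbitrary coefficients.

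Several ideas are adapted from elsewhere. Lemmas 1–3 are standard geometry (compare [BP, Proposition 3.2] and [Ma, §2]) and are proved for completeness. Lemma 4 is a $C^*$-version of the classical partition-of-unity argument for open covers [Se, §4]. Lemma 5 uses a device from Bredon's proof of de Rham's theorem [Br, §V.9]. The two maps in Lemma 6 are modelled on the unit and counit for open subgroups in [MN, §3]. The telescope is the usual one [BN, Me].

## 2. Preliminaries

We use the following foundational facts.

**(F1)** $KK^G$ is a triangulated category whose exact triangles are those isomorphic to mapping cone triangles. Countable $C^*$-direct sums are coproducts. Equivariant homotopy equivalences and Morita equivalences are invertible. The balanced tensor product $\otimes_X$ is a bifunctor on $KK^G$. See [LG], [EM, §3] and [PY].

**(F2)** A $G$-map $m\colon Y\to Y'$ gives a pull-back functor $m^*\colon KK^{G\ltimes Y'}\to KK^{G\ltimes Y}$ and a forgetful functor $m_*$ in the other direction, with $m_*m^*=C_0(Y)\otimes_{Y'}-$. See [LG] and [EM, §3]. These functors and the restriction functors commute with mapping cones and direct sums, so they are exact and preserve coproducts.

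**(F3)** (Morita invariance [LG, §7].) If an open set $U$ of units of an étale groupoid $K$ meets every orbit, then restriction $KK^K\to KK^{K|_U}$ is an equivalence of categories.

**(F4)** In a triangulated category, call the third object of an exact triangle on a morphism its *cofibre*. Given a commutative square, some morphism between the cofibres of the horizontal arrows and some morphism between the cofibres of the vertical arrows have the same cofibre. This is the $3\times3$ lemma [BBD, Proposition 1.1.11]. Also, coproducts of exact triangles are exact, and localizing subcategories are closed under retracts [Ne].

For a proper open subgroupoid $H$, let $G/H$ be the space of cosets $gH$ with $g\in G_{H^0}=s^{-1}(H^0)$.

**Lemma 1.** *The space $Z=G/H$ is a proper $G$-space, and $p\colon Z\to X$, $gH\mapsto r(g)$, is a local homeomorphism. The cosets of units form an open set $Z_0$ that meets every orbit, and $(G\ltimes Z)|_{Z_0}\cong H$.*

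*Proof.* The quotient map $G_{H^0}\to Z$ is open and $r$ is a local homeomorphism, so $p$ is a local homeomorphism. If a sequence in $H$ converges in $G|_{H^0}$, properness gives a subsequence converging in $H$. So $H$ is closed in $G|_{H^0}$. Hence the coset relation is closed and $Z$ is Hausdorff.

Every compact subset of $Z$ lies in the image of a compact set $C\subseteq G_{H^0}$. An arrow taking one point of this image to another lies in the compact set $C\cdot H|_{s(C)}\cdot C^{-1}$. Thus $Z$ is proper. The assertions about $Z_0$ are immediate. ∎

The induced algebra is defined in [BP] by
$$\operatorname{Ind}_H^GB=(C_0(G_{H^0})\otimes_{H^0}B)\rtimes_rH,$$
where $H$ acts diagonally, by right translation on $G_{H^0}$, and $G$ acts by left translation. Functions on $Z$ are $H$-invariant functions on $G_{H^0}$, so this is a $G\ltimes Z$-algebra. Its restriction to $Z_0$ is
$$(C_0(H)\otimes_{H^0}B)\rtimes_rH\cong\mathcal K(\ell^2(H)\otimes_{H^0}B).$$
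This is the usual Stone–von Neumann isomorphism: the action $s^*B\cong r^*B$ untwists the coefficients, and right translation on each range fibre of $H$ gives the pair groupoid of that fibre.

The restriction is therefore equivariantly Morita equivalent to $B$. By (F3), every $G\ltimes Z$-algebra $D$ is then isomorphic in $KK^{G\ltimes Z}$ to $\operatorname{Ind}_H^G(D|_{Z_0})$. So, up to isomorphism in $KK^G$, the algebras $\operatorname{Ind}_H^GB$ are exactly the $G\ltimes G/H$-algebras. **From now on, "induced from $H$" means "a $G\ltimes G/H$-algebra".**

**Lemma 2.** *There is a sufficient family of compact actions. The family used in [BP] is sufficient.*

*Proof.* Let $\Gamma$ be a finite subgroup of the isotropy group at $x$. Choose disjoint open bisections $W_\gamma\ni\gamma$ for $\gamma\in\Gamma$, with $W_e\subseteq X$. Let $w_\gamma(u)$ be the arrow in $W_\gamma$ with source $u$, and put $\gamma u=r(w_\gamma(u))$. By continuity there is an open set $U_0\ni x$ on which all the identities
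$$w_\gamma(\gamma'u)\,w_{\gamma'}(u)=w_{\gamma\gamma'}(u)$$
make sense and hold. Then $\Gamma$ acts on the open set $U=\{u\in U_0:\Gamma u\subseteq U_0\}$, and $(\gamma,u)\mapsto w_\gamma(u)$ embeds $\Gamma\ltimes U$ as an open subgroupoid containing $\Gamma$. If the $W_\gamma$ and $U_0$ are taken from fixed countable bases, only countably many subgroupoids arise. This proves the first claim.

The family in [BP] comes from a countable cover of $\underline EG$ by sets $GU_Q$, where all arrows between points of $U_Q$ lie in a compact action $Q$. By the first paragraph, $\Gamma$ fixes a point of some proper space $G/H$. That space maps equivariantly to $\underline EG$, so $\Gamma$ fixes a point of $\underline EG$. A translate of this point lies in some $U_Q$, so a conjugate of $\Gamma$ lies in $Q$. ∎

Fix a sufficient family $\mathcal F$.

**Lemma 3.** *Every point $y$ of a proper $G$-space $Y$ has an invariant open neighbourhood that admits a $G$-map to $G/H$ for some $H\in\mathcal F$.*

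*Proof.* The stabilizer of $y$ is finite. After translating $y$, we may assume it lies in some $H\in\mathcal F$. The map $G\ltimes Y\to Y\times Y$ is proper, hence closed, and the image of the closed set $\{(g,y'):g\notin H\}$ misses $(y,y)$. So $y$ has an open neighbourhood $U$ such that every arrow between points of $U$ lies in $H$. Then $gu\mapsto gH$ is a well-defined equivariant map $GU\to G/H$. It is continuous because the action map $G\times_XU\to GU$ is an open surjection. ∎

## 3. Gluing

Let $Y$ be a proper $G$-space and $A$ a $G\ltimes Y$-algebra. The orbit map is open and the orbit relation is closed, so $T=G\backslash Y$ is second countable, locally compact and Hausdorff.

Bounded continuous functions on $T$ act on $A$ as invariant central multipliers. We view elements of $A$ as sections $\tau\mapsto a(\tau)$ over $T$, so that $\|a\|=\sup_\tau\|a(\tau)\|$. An open set $U\subseteq T$ gives the invariant ideal
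$$A_U=C_0(U)A=\{a\in A: a(\tau)=0\text{ for all }\tau\notin U\}.$$
The mapping cone of an inclusion $I\subseteq J$ is
$$\operatorname{Cone}(I,J)=\{f\in C([0,1],J):f(0)=0,\ f(1)\in I\}.$$

**Lemma 4 (excision).** *For open sets $U,V\subseteq T$, the inclusion*
$$\operatorname{Cone}(A_{U\cap V},A_V)\subseteq\operatorname{Cone}(A_U,A_{U\cup V})$$
*is a $G$-homotopy equivalence. Hence a triangulated subcategory of $KK^G$ that contains $A_U$, $A_V$ and $A_{U\cap V}$ also contains $A_{U\cup V}$.*

*Proof.* We may assume $T=U\cup V$. By Urysohn's lemma there is a continuous $\varphi\colon T\to[0,1]$ with $\varphi=1$ off $U$ and $\varphi=0$ off $V$. For $\lambda\in[0,1]$ put $\varphi_\lambda=1-\lambda+\lambda\varphi$, and for $f\in C([0,1],A)$ put
$$(\Phi_\lambda f)(t,\tau)=f\bigl(t\varphi_\lambda(\tau),\tau\bigr).$$

For an elementary tensor $f=k\otimes a$ this says $(\Phi_\lambda f)(t)=k(t\varphi_\lambda)\,a$. This lies in $A$ and is norm continuous in $(\lambda,t)$, since $k$ is uniformly continuous. The formula does not increase supremum norms, so by density it defines a homotopy of $*$-endomorphisms of $C([0,1],A)$. They are equivariant because $\varphi$ is a function on the orbit space, and $\Phi_0=\mathrm{id}$.

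The larger cone is defined by the conditions
$$f(0,\tau)=0\ \text{ for all }\tau,\qquad f(1,\tau)=0\ \text{ for }\tau\notin U.$$
The smaller cone has the further condition that $f(t,\tau)=0$ for all $t$ and all $\tau\notin V$. Each $\Phi_\lambda$ preserves all three conditions, the second because $\varphi_\lambda=1$ off $U$. Moreover $\Phi_1$ maps the larger cone into the smaller one, since $(\Phi_1f)(t,\tau)=f(0,\tau)=0$ for $\tau\notin V$. So $\Phi_1$ is a homotopy inverse of the inclusion.

The last assertion follows from the two mapping cone triangles. ∎

**Lemma 5.** *Let $\mathcal L\subseteq KK^G$ be localizing. Call an open set $U\subseteq T$ good if $A_W\in\mathcal L$ for every open $W\subseteq U$. If the good sets cover $T$, then $A\in\mathcal L$.*

*Proof.* If $U$ and $V$ are good, so is $U\cup V$: for open $W\subseteq U\cup V$, apply Lemma 4 to $W\cap U$ and $W\cap V$. Hence every relatively compact open set is good.

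Choose a proper continuous function $h\colon T\to\mathbb R$. Cover $T$ by
$$U=h^{-1}(\mathbb R\setminus\mathbb Z),\qquad V=h^{-1}\bigl(\mathbb R\setminus(\mathbb Z+\tfrac12)\bigr).$$
Each of $U$, $V$ and $U\cap V$ is a countable disjoint union of relatively compact open sets. So $A_U$, $A_V$ and $A_{U\cap V}$ are direct sums of objects of $\mathcal L$. Apply Lemma 4 once more. ∎

## 4. Splitting along the diagonal

**Lemma 6.** *Let $H$ be a proper open subgroupoid.*

(a) *For every $G$-algebra $A$ there is a morphism $\varepsilon_A\colon C_0(G/H)\otimes_XA\to A$ in $KK^G$ such that $\operatorname{Res}_H\varepsilon_A$ is a split epimorphism.*

(b) *If $B$ is induced from $H$ and $f\in KK^G(B,A)$ satisfies $\operatorname{Res}_Hf=0$, then $f=0$.*

*Proof.* Let $p\colon Z=G/H\to X$ be as in Lemma 1. Let $\ell^2(Z)$ be the equivariant Hilbert $C_0(X)$-module obtained by completing $C_c(Z)$ for the inner product
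$$\langle\xi,\eta\rangle(x)=\sum_{p(z)=x}\overline{\xi(z)}\eta(z).$$
The algebra $C_0(Z)$ acts by multiplication. If $\xi$ and $\eta$ are supported in an open set on which $p$ is injective, then $\xi\bar\eta$ acts as the rank-one operator $\xi\langle\eta,\cdot\rangle$. Such products span a dense subspace, so $C_0(Z)$ acts by compact operators. Thus $(\ell^2(Z),0)$ defines a class $\varepsilon\in KK^G(C_0(Z),C_0(X))$. Put $\varepsilon_A=\varepsilon\otimes_X1_A$. By (F1), this is natural for morphisms in $KK^G$.

Let $B$ be a $G\ltimes Z$-algebra. Then $C_0(Z)\otimes_XB$ is an algebra over $Z\times_XZ$. The diagonal of $Z\times_XZ$ is invariant. It is open because $p$ is a local homeomorphism, and closed because $Z$ is Hausdorff. So the part of $C_0(Z)\otimes_XB$ over the diagonal is a direct summand, isomorphic to $B$. Let
$$\delta_B\colon B\to C_0(Z)\otimes_XB$$
be its inclusion. The module $\ell^2(Z)\otimes_XB$ splits in the same way. Its diagonal summand is the identity bimodule $B$, and $\delta_B(B)$ annihilates the other summand. Hence
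$$\varepsilon_B\circ\delta_B=1_B.\tag{$*$}$$
Everything here is linear for the $C_0(Z)$-action coming from $B$, so $(*)$ holds in $KK^{G\ltimes Z}$ as well as in $KK^G$.

(a) For $B=p^*A$, the cycle defining $\varepsilon_B$ is the pull-back of the cycle defining $\varepsilon_A$. So $p^*\varepsilon_A$ is a split epimorphism by $(*)$. Now $\operatorname{Res}_H$ is $p^*$ followed by restriction to $Z_0$.

(b) By (F3), $\operatorname{Res}_Hf=0$ implies $p^*f=0$. Then $(*)$ and naturality give
$$f=f\circ\varepsilon_B\circ\delta_B=\varepsilon_A\circ p_*p^*f\circ\delta_B=0.\qquad∎$$

## 5. Proof of the theorem

Sufficient families of compact actions exist by Lemma 2.

**Step 1: generation.** Let $\mathcal L$ be the localizing subcategory generated by the algebras induced from members of $\mathcal F$. These are proper by Lemma 1, so $\mathcal L\subseteq\mathcal P$.

Conversely, let $A$ be a $G\ltimes Y$-algebra with $Y$ proper. By Lemma 3, $G\backslash Y$ is covered by open sets $U$ whose preimages in $Y$ map equivariantly to some $G/H$ with $H\in\mathcal F$. For every open $W\subseteq U$, such a map makes $A_W$ a $G\ltimes G/H$-algebra. So these sets $U$ are good, and $A\in\mathcal L$ by Lemma 5. This proves (1).

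**Step 2: orthogonality.** Suppose $\operatorname{Res}_HN\cong0$ for all $H\in\mathcal F$. The objects $P$ with $KK^G_*(P,N)=0$ form a localizing subcategory. By Lemma 6(b) it contains every algebra induced from a member of $\mathcal F$, so by Step 1 it contains $\mathcal P$. In particular $KK^G(\mathcal P,\mathcal N)=0$.

Now let $K$ be any proper open subgroupoid. The algebra $C_0(G/K)\otimes_XN$ is proper, so the morphism $\varepsilon_N$ associated with $K$ is zero. Its restriction to $K$ is a split epimorphism onto $\operatorname{Res}_KN$, by Lemma 6(a). Thus $\operatorname{Res}_KN\cong0$. This proves (2).

**Step 3: the triangle.** For a $G$-algebra $A$ put
$$LA=\bigoplus_{H\in\mathcal F}C_0(G/H)\otimes_XA\in\mathcal P.$$
Lemma 6(a) gives a morphism $LA\to A$ whose restriction to each $H\in\mathcal F$ is a split epimorphism. Starting from $A_0=A$, choose exact triangles
$$LA_n\longrightarrow A_n\xrightarrow{\ u_n\ }A_{n+1}\longrightarrow\Sigma LA_n.$$
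Then $u_n\in\mathcal I$. Let $v_n=u_{n-1}\cdots u_0\colon A\to A_n$, with $v_0=1$. By the octahedral axiom, each $v_n$ has its cofibre in $\mathcal P$. Hence so does $v=\bigoplus v_n$. Consider the commutative square
$$\begin{array}{ccc}
\bigoplus_{n\ge0}A&\xrightarrow{\ 1-S\ }&\bigoplus_{n\ge0}A\\[2pt]
{\scriptstyle v}\big\downarrow&&\big\downarrow{\scriptstyle v}\\[2pt]
\bigoplus_{n\ge0}A_n&\xrightarrow{\ 1-u\ }&\bigoplus_{n\ge0}A_n
\end{array}$$
where $S$ and $u$ map the $n$-th summand to the next one by $1_A$ and $u_n$, respectively.

The top arrow is a split monomorphism, with the zeroth summand as a complement. So its cofibre is $A$. Let $N$ be the cofibre of the bottom arrow. For $H\in\mathcal F$ we have $\operatorname{Res}_H(1-u)=1$, so $\operatorname{Res}_HN\cong0$. Thus $N\in\mathcal N$ by (2).

By (F4), some morphism $A\to N$ has the same cofibre as a morphism between two objects of $\mathcal P$. That cofibre lies in $\mathcal P$. Rotating the triangle on $A\to N$ completes the proof of (3).

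**Step 4: projectives.** By Lemma 6(b), algebras induced from members of $\mathcal F$ are projective. So are retracts of their direct sums. In particular each $LA_n$ is projective. The triangles of Step 3 split on restriction to each $H\in\mathcal F$, so they splice to a projective resolution
$$\cdots\to\Sigma^{-2}LA_2\to\Sigma^{-1}LA_1\to LA_0\to A.$$
If $A$ is itself projective, then $u_0=0$, so $A$ is a retract of $LA$. This proves (4). ∎

**Remark.** If $G\backslash Y$ is compact, only the first paragraph of the proof of Lemma 5 is needed. So every $G\ltimes Y$-algebra is then built from induced algebras by finitely many exact triangles, without infinite sums or retracts.

## 6. The quotient category

The same lemmas give the description of $KK^G/\mathcal N$ in [BP, Theorem 3.12], without the duality theorems of [EM] used there.

Let $\pi\colon E=\underline EG\to X$ be the universal proper $G$-space [Tu2]. Every proper $G$-space has a $G$-map to $E$, unique up to $G$-homotopy. For a $G$-space $Y$, let $RKK^G(Y;B,A)$ be the $KK^{G\ltimes Y}$-group of the pull-backs of $B$ and $A$. It is contravariant in $Y$. It is also $G$-homotopy invariant, because a cycle over $Y\times[0,1]$ is a homotopy of cycles over $Y$. Let $RKK^G(E)$ be the category of $G$-algebras with the morphism groups $RKK^G(E;B,A)$.

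**Corollary.** *The functor $\pi^*$ induces an isomorphism of categories $KK^G/\mathcal N\to RKK^G(E)$.*

*Proof.* By complementarity, it suffices to show that $\pi^*$ kills $\mathcal N$ and is bijective on morphisms out of objects of $\mathcal P$.

Let $N\in\mathcal N$. By (F3), its pull-back to $G/H$ is zero for each $H\in\mathcal F$. Hence so is its pull-back to any invariant open subset of $E$ that maps equivariantly to $G/H$. Such sets cover $E$ by Lemma 3. Apply Lemma 5 to the groupoid $G\ltimes E$ and the subcategory of zero objects. It gives $\pi^*N\cong0$.

The objects $B$ for which $\pi^*\colon KK^G(B,A)\to RKK^G(E;B,A)$ is bijective for all $A$ form a localizing subcategory. So we may assume that $B$ is a $G\ltimes Z$-algebra with $Z=G/H$. For a $G$-space $Y$, let $q\colon Y\times_XZ\to Y$ be the projection. The computation in Lemma 6(b) shows that
$$q^*\colon RKK^G(Y;B,A)\to RKK^G(Y\times_XZ;B,A)$$
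has the left inverse $g\mapsto\varepsilon_A\circ q_*g\circ\delta_B$, where $\varepsilon_A$ and $\delta_B$ are pulled back to $Y$. This left inverse is natural in $Y$. Taking $Y=X$ and $Y=E$ exhibits $\pi^*$ as a retract of the pull-back map
$$RKK^G(Z;B,A)\to RKK^G(E\times_XZ;B,A).$$
Since $Z$ is proper, the universal property of $E$ makes $E\times_XZ\to Z$ a $G$-homotopy equivalence. So this map is bijective, and therefore so is its retract. ∎

This corollary is the first assertion of [BP, Theorem C]. The second assertion, the comparison with the classical assembly map, also needs the Baum–Connes conjecture for compactly induced coefficients. That is a separate result, which [BP] quote from other sources and which is not reproved here.
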